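\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{notation}[theo]{Notation}

\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\B{\mathcal B}
\newcommand\rpa{\mathcal R}
\newcommand\ball[1]{\mathbf B(#1)}
\newcommand\sph[1]{\mathbf S(#1)}
\DeclareMathOperator\lk{lk}

\title{Rigid pseudo-Anosov braids from linking numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Using linking numbers modulo $n$, we give a short elementary proof of Caruso's theorem that rigid pseudo-Anosov braids make up at least a fixed positive fraction of every large ball in the braid group on $n \geqslant 3$ strands.
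\end{abstract}

\section{Introduction}

How often is a long braid pseudo-Anosov? One way to make the question precise is to count in a large ball of a Cayley graph of the braid group $\B_n$. Taking the simple braids as generators, Caruso \cite{Caruso} obtained the following answer, of which we give a new proof (see Corollary~\ref{cor:ball}).

\begin{theo*}
Let $n \geqslant 3$, and fix a finite generating set of $\B_n$, for instance the simple braids. There is a constant $\varepsilon > 0$ such that, for all large $l$, a proportion at least $\varepsilon$ of the braids in the ball of radius $l$ are both rigid and pseudo-Anosov.
\end{theo*}

Caruso counts normal forms with the Perron-Frobenius theorem. She excludes reducibility by combining a theorem of Gonz\'alez-Meneses and Wiest on reducible rigid braids \cite{GMW} with one of Bernardete, Gutierrez and Nitecki on round curves \cite{BGN}. The work closest to ours is that of Cumplido \cite[Section~3]{Cumplido}, whose argument also yields the theorem, for any finite generating set. She makes a braid rigid by appending a bounded tail to its normal form, and then counts by a covering argument, as in \cite{CuW}. Her tail contains a special word which, by results of Calvez and Wiest \cite{CaW1,CaW2}, makes the braid loxodromic on the additional length graph, and therefore pseudo-Anosov. If rigidity is not required, the proportion is known to tend to $1$: see \cite{CW} for the simple generators, and \cite{Choi,DY} for arbitrary word metrics on mapping class groups.

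In both of these proofs of the theorem, the deep step is to recognize a pseudo-Anosov braid from its normal form. We avoid this step by means of two observations. First, a bounded tail can make any braid rigid while moving it into any prescribed coset of a normal subgroup of finite index (Proposition~\ref{prop:tail}). Second, one such coset contains only pseudo-Anosov braids: it consists of the pure braids in which the strands $i$ and $j$ have linking number $i+j$ modulo $n$ (Proposition~\ref{prop:coset}). The only theorems used without proof are the basic properties of the left normal form and the Nielsen-Thurston classification, and no growth rate is estimated. In exchange, the constant $\varepsilon$ is very small, and we do not recover the additional fact, proved in \cite{Caruso}, that almost all rigid braids are pseudo-Anosov.

Several ingredients are borrowed, although we prove them all. The shape of the tail and the final count come from \cite{Cumplido,CuW}. Lemma~\ref{lem:loops} extends to all finite quotients what Cumplido does for the symmetric group when she treats pure braids. Lemma~\ref{lem:exit} is a variant of the construction in \cite[Lemma~3.4]{Caruso}. The linking number criterion, Lemma~\ref{lem:KU}, is due to Kobayashi and Umeda \cite{KU}, as quoted in \cite[Proposition~2.3]{HK}. Finally, the idea of certifying the pseudo-Anosov property in a finite quotient was used for random walks by Rivin \cite{Rivin} and Kowalski \cite{Kowalski}, with symplectic groups over finite fields.

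\section{Definitions}

From now on $n \geqslant 3$ is fixed, and $I = \{1,\ldots,n-1\}$.

\subsection{Garside structure}

The facts in this subsection are classical, see \cite{EM}. We write $\sigma_i$ ($i \in I$) for the Artin generators of $\B_n$, and $\Delta$ for the positive half-twist. A positive braid is \emph{simple} if no two of its strands cross twice. Each permutation $\pi$ of $\{1,\ldots,n\}$ is induced by exactly one simple braid $s$, which we denote by the list $[\pi(1),\ldots,\pi(n)]$. Its \emph{starting set} and \emph{finishing set} are
\[
S(s) = \{i \in I : \pi(i) > \pi(i+1)\}, \qquad
F(s) = \{i \in I : i+1 \text{ comes before } i \text{ in the list}\}.
\]
We call $s$ \emph{proper} if $s \neq 1, \Delta$. This holds exactly when $S(s)$ is neither $\emptyset$ nor $I$, and likewise for $F(s)$. A pair $(s,t)$ of simple braids is \emph{left-weighted} if $S(t) \subset F(s)$.

\begin{defi}[left normal form]
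Every braid $x$ can be written in exactly one way as $\Delta^p x_1 \cdots x_r$, with proper simple factors $x_i$ and left-weighted pairs $(x_i,x_{i+1})$. This is its \emph{left normal form}. The \emph{canonical length} of $x$ is $r$, and we put $\inf x = p$ and $\sup x = p+r$.
\end{defi}

\begin{defi}[rigidity]
Suppose that $r \geqslant 1$. The proper simple braids $\iota(x) = \Delta^p x_1 \Delta^{-p}$ and $\phi(x) = x_r$ are the \emph{initial} and \emph{final factors} of $x$. The braid $x$ is \emph{rigid} if $S(\iota(x)) \subset F(\phi(x))$.
\end{defi}

\subsection{Braids as mapping classes}

Mark $n$ points $p_1,\ldots,p_n$ in the interior of the closed unit disk of $\C$. A braid is an isotopy class of homeomorphisms $f$ of the disk which fix the boundary pointwise and permute the marked points. If we forget the marked points, there is an isotopy $(f_t)_{0 \leqslant t \leqslant 1}$ from the identity to $f$, relative to the boundary. The strands of the braid are the paths $t \mapsto f_t(p_i)$.

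By a \emph{curve} we mean a simple closed curve in the interior of the disk which avoids the marked points and surrounds at least two of them, but not all. Curves exist because $n \geqslant 3$. By the Nielsen-Thurston classification \cite{FM}, a braid which is not pseudo-Anosov is reducible or periodic. In the first case it permutes a nonempty finite set of isotopy classes of curves. In the second case one of its positive powers lies in $\langle \Delta^2 \rangle$, and so fixes all these classes. Thus \emph{a braid which is not pseudo-Anosov has a positive power that preserves a curve up to isotopy}.

\subsection{Linking numbers}

\begin{defi}[linking number]
For a pure braid $x$ and $i \neq j$, the \emph{linking number} $\lk_{ij}(x) = \lk_{ji}(x)$ is the winding number around $0$ of the closed path $t \mapsto f_t(p_i) - f_t(p_j)$.
\end{defi}

Equivalently, it is half the signed number of crossings between the strands $i$ and $j$. Each $\lk_{ij}$ is a homomorphism from the pure braid group to $\Z$, and conjugation by a braid permutes these homomorphisms. For $i<j$, the pure braid
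\[A_{ij} = (\sigma_{j-1}\cdots\sigma_{i+1})\,\sigma_i^2\,(\sigma_{j-1}\cdots\sigma_{i+1})^{-1}\]
has linking number $1$ for the pair $\{i,j\}$, and $0$ for all other pairs.

\section{Paths in the left-weighting graph}

\begin{defi}[paths and loops]
The \emph{left-weighting graph} has the proper simple braids as vertices and the left-weighted pairs as oriented edges. We identify a path $s_1 \to \cdots \to s_k$ ($k \geqslant 1$) with the braid whose normal form is $s_1 \cdots s_k$. We call it a \emph{loop} if $S(s_1) = \{1\} \subset F(s_k)$.
\end{defi}

The braid $\sigma_1$ is a loop. The product of two loops is a loop, and their canonical lengths add.

\begin{notation}
For $i,j \in I$, let $\rho_{i,j} = \sigma_i \cdots \sigma_j$, where the indices go up or down from $i$ to $j$ in steps of one (so $\rho_{i,i} = \sigma_i$). This braid is simple, with $S(\rho_{i,j}) = \{i\}$ and $F(\rho_{i,j}) = \{j\}$.
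\end{notation}

\begin{lem}\label{lem:loops}
Every coset of a normal subgroup $K$ of finite index in $\B_n$ contains a loop.
\end{lem}

\begin{proof}
For $2 \leqslant i \leqslant n-1$, the paths $\rho_{1,i} \to \sigma_i \to \rho_{i,1}$ and $\rho_{1,i} \to \rho_{i,1}$ are loops. So the group generated by the loops contains $\sigma_1$ and
\[
(\rho_{1,i}\,\sigma_i\,\rho_{i,1})(\rho_{1,i}\,\rho_{i,1})^{-1} = (\sigma_1\cdots\sigma_{i-1})\,\sigma_i\,(\sigma_1\cdots\sigma_{i-1})^{-1}.
\]
By induction it contains every $\sigma_i$. The images of the loops therefore generate $\B_n/K$. But they form a nonempty subset of a finite group which is closed under multiplication, so they already form a subgroup.
\end{proof}

\begin{lem}\label{lem:exit}
For each $j \in I$ there is a path $v_j$ with $S(\iota(v_j)) = \{1\}$ and $F(\phi(v_j)) = I \setminus \{j\}$.
\end{lem}

\begin{proof}
Let $m = \lceil n/2 \rceil$, and let $E$ be the set of even elements of $I$. We take $v_j = \rho_{1,m}\, a\, b\, c_j$, with the following factors.
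\[
\begin{array}{l|c|c}
\text{simple braid} & S & F \\ \hline
\rho_{1,m} & \{1\} & \{m\} \\
a = [1,3,5,\ldots,2,4,6,\ldots] & \{m\} & E \\
b = [m,\,n,\,m-1,\,n-1,\ldots] & E & I \setminus \{m\} \\
c_j & I \setminus \{m\} & I \setminus \{j\}
\end{array}
\]
The list $a$ gives the odd numbers and then the even numbers, and $b$ interleaves $m,m-1,\ldots,1$ with $n,n-1,\ldots,m+1$. Their sets $S$ and $F$ are read off directly. The list $c_j$ is obtained from that of $\rho_{m,n-j}$ by changing each entry $k$ into $n+1-k$. This operation turns $S$ into $I \setminus S$ and $F$ into $\{n-i : i \in I \setminus F\}$, which gives the last row.
\end{proof}

\begin{prop}\label{prop:tail}
Let $C$ be a coset of a normal subgroup $K$ of finite index in $\B_n$. There is a finite set $Y \subset \B_n$ such that, for every braid $x$, some product $xy$ with $y \in Y$ is rigid and lies in $C$.
\end{prop}

\begin{proof}
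By Lemma~\ref{lem:loops} we may choose a finite set $U$ of loops which meets every coset of $K$. Put
\[Y = \{\rho_{i,1}\, u\, v_j : i,j \in I,\ u \in U\}.\]
Given $x$, choose $i \in F(\phi(x))$, or any $i$ if $x$ is a power of $\Delta$. The normal form of $x' = x\rho_{i,1}$ is that of $x$ followed by $\rho_{i,1}$. As $\iota(x')$ is proper, we can choose $j \in I \setminus S(\iota(x'))$.

For every $u \in U$, the normal form of $x'uv_j$ is the juxtaposition of those of $x'$, $u$ and $v_j$. Its initial factor is $\iota(x')$, and its final factor has finishing set $I \setminus \{j\}$. Hence $x'uv_j$ is rigid. As $u$ runs through $U$, the image of $x'uv_j$ runs through the whole group $\B_n/K$, so one of these braids lies in $C$.
\end{proof}

\section{Proportion of rigid pseudo-Anosov braids}

\subsection{A coset of pseudo-Anosov braids}

\begin{lem}[Kobayashi and Umeda]\label{lem:KU}
If a pure braid $x$ is not pseudo-Anosov, then $\lk_{ik}(x) = \lk_{jk}(x)$ for some three distinct indices $i,j,k$.
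\end{lem}

\begin{proof}
Passing to a positive power multiplies all linking numbers by the same nonzero integer. So we may assume that $x$ has a representative $f$ which preserves a curve, and hence the closed disk $D$ that it bounds. Choose distinct $p_i,p_j \in D$, a marked point $p_k \notin D$, and a path $\alpha \colon [0,1] \to D$ from $p_i$ to $p_j$. Since each $f_t$ is injective, the function
\[(s,t) \longmapsto f_t(\alpha(s)) - f_t(p_k)\]
does not vanish on the square $[0,1]^2$. The net change of its argument around the boundary of the square is therefore zero.

The sides $t=0$ and $t=1$ give the paths $\alpha - p_k$ and $f \circ \alpha - p_k$. They have the same endpoints, and both lie in the translate of $D$ by $-p_k$, a simply connected set which misses $0$. So the argument changes by the same amount along these two sides. It follows that it changes by the same amount along the sides $s=0$ and $s=1$. These amounts are $2\pi\lk_{ik}(x)$ and $2\pi\lk_{jk}(x)$.
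\end{proof}

\begin{prop}\label{prop:coset}
Let $C$ be the set of pure braids $x$ such that $\lk_{ij}(x) \equiv i+j \pmod n$ for all $i \neq j$. Then $C$ is a coset of a normal subgroup $K$ of finite index in $\B_n$, and all its elements are pseudo-Anosov.
\end{prop}

\begin{proof}
The pure braids whose linking numbers are all divisible by $n$ form a normal subgroup $K$ of finite index, and $C$ is the coset of $\prod_{i<j} A_{ij}^{\,i+j}$. For $x \in C$ and distinct $i,j,k$, we have $\lk_{ik}(x) - \lk_{jk}(x) \equiv i-j \not\equiv 0 \pmod n$. By Lemma~\ref{lem:KU}, $x$ is pseudo-Anosov.
\end{proof}

\subsection{Proportion in balls}

Let $\rpa$ be the set of rigid pseudo-Anosov braids. Propositions \ref{prop:tail} and \ref{prop:coset} together give the following.

\begin{theo}\label{theo:net}
There is a finite set $Y \subset \B_n$ such that $xY$ meets $\rpa$ for every $x \in \B_n$.
\end{theo}

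\begin{cor}\label{cor:ball}
Fix a finite generating set of $\B_n$. Let $\ball l$ be the ball of radius $l$ about the identity, and let $R$ be the largest word length of an element of $Y$. For all $l \geqslant R$,
\[\frac{\#(\rpa \cap \ball l)}{\#\ball l} \geqslant \frac{1}{\#Y \cdot \#\ball R}.\]
\end{cor}

\begin{proof}
Any element of $\ball l$ is a product $xw$ with $x \in \ball{l-R}$ and $w \in \ball R$. Choose $y \in Y$ with $xy \in \rpa$. Then $xy \in \ball l$ and $xw = (xy)\,y^{-1}w$. Hence $\ball l \subset (\rpa \cap \ball l)\, Y^{-1}\, \ball R$.
\end{proof}

This proves the theorem of the introduction.

\subsection{Proportion in spheres}

Caruso also obtains a bound in spheres \cite[Theorem~4.8]{Caruso}. We did not need it, but it follows from the same construction once all the tails have equal length. Two more classical facts are used here.
\begin{itemize}
\item With the simple braids as generators, $x$ has word length $\max(\sup x,0) - \min(\inf x,0)$, see \cite{CM}. Moreover $\sup x^{-1} = -\inf x$, see \cite{EM}.
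\item A braid in $\B_3$ is pseudo-Anosov if and only if its image in $\mathrm{SL}_2(\Z)$ under $\sigma_1 \mapsto \left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, $\sigma_2 \mapsto \left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$ has trace of absolute value greater than $2$, see \cite{FM}.
\end{itemize}

\begin{cor}
Let $\sph l$ be the sphere of radius $l$ with respect to the simple braids. For large $l$, the proportion of elements of $\sph l$ which lie in $\rpa$ is at least a positive constant.
\end{cor}

\begin{proof}
For $n \geqslant 4$, keep $K$ and $C$ from Proposition~\ref{prop:coset}. For $n=3$, let $K$ instead be the kernel of $\B_3 \to \mathrm{SL}_2(\Z/7\Z)$, and let $C = \sigma_1\sigma_2^{-1}K$. The elements of this coset have trace $3$ modulo $7$, so they are pseudo-Anosov.

Put $G = \B_n/K$ and $N = \#G$. The loops of canonical length divisible by $N$ map onto a subgroup $H$ of $G$, and we claim that $H = G$. If $h$ is such a loop, then so is $uhu^{N-1}$ for any loop $u$, so $H$ is normal by Lemma~\ref{lem:loops}. Let $g$ be the image of $\sigma_1$ in $G/H$. A loop $u$ of canonical length $k$ maps to $g^k$, because $u\sigma_1^{k(N-1)}$ maps into $H$. Thus $G/H$ is generated by $g$, and the conjugate elements $\sigma_i$ all map to $g$. The loop $\sigma_1\sigma_2 \to \sigma_2\sigma_1$ gives $g^4 = g^2$. If $n \geqslant 4$, the loop $\sigma_1\sigma_2 \to \sigma_2\sigma_1\sigma_3$ gives $g^5 = g^2$. If $n=3$, then $\sigma_1^7 \in K$ gives $g^7=1$. In both cases $g=1$, as claimed.

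In the proof of Proposition~\ref{prop:tail}, we may therefore choose $U$ among the loops of canonical length divisible by $N$. Multiplying them by powers of $\sigma_1^N \in K$, we make their canonical lengths equal. Each $v_j$ has four factors, so all elements of $Y$ now have the same canonical length $R$.

Let $l \geqslant R$. If $x \in \sph{l-R}$ and $\sup x \geqslant 0$, then the braid $xy \in \rpa$ constructed in that proof has infimum $\inf x$ and supremum $\sup x + R$, so it lies in $\sph l$. At least one of $x$ and $x^{-1}$ always has nonnegative supremum, so this applies to at least half of $\sph{l-R}$. We conclude that
\[\#\sph l \leqslant \#\sph R \cdot \#\sph{l-R} \leqslant 2\,\#\sph R \cdot \#Y \cdot \#(\rpa \cap \sph l). \qedhere\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGN} D. Bernardete, M. Gutierrez and Z. Nitecki, \emph{Braids and the Nielsen-Thurston classification}, J. Knot Theory Ramifications 4 (1995), 549--618.

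\bibitem{CaW1} M. Calvez and B. Wiest, \emph{Curve graphs and Garside groups}, Geom. Dedicata 188 (2017), 195--213.

\bibitem{CaW2} M. Calvez and B. Wiest, \emph{Acylindrical hyperbolicity and Artin-Tits groups of spherical type}, arXiv:1606.07778.

\bibitem{Caruso} S. Caruso, \emph{On the genericity of pseudo-Anosov braids I: rigid braids}, arXiv:1306.3757.

\bibitem{CW} S. Caruso and B. Wiest, \emph{On the genericity of pseudo-Anosov braids II: conjugations to rigid braids}, arXiv:1309.6137.

\bibitem{CM} R. Charney and J. Meier, \emph{The language of geodesics for Garside groups}, Math. Z. 248 (2004), 495--509.

\bibitem{Choi} I. Choi, \emph{Counting pseudo-Anosovs as weakly contracting isometries}, arXiv:2408.00603.

\bibitem{Cumplido} M. Cumplido, \emph{On the loxodromic actions of Artin-Tits groups}, arXiv:1706.08377.

\bibitem{CuW} M. Cumplido and B. Wiest, \emph{A positive proportion of elements of mapping class groups is pseudo-Anosov}, arXiv:1703.05044.

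\bibitem{DY} L. Ding and W. Yang, \emph{Growth gaps and exponential genericity in acylindrically hyperbolic groups}, arXiv:2607.25578.

\bibitem{EM} E. A. El-Rifai and H. R. Morton, \emph{Algorithms for positive braids}, Quart. J. Math. Oxford 45 (1994), 479--497.

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{GMW} J. Gonz\'alez-Meneses and B. Wiest, \emph{Reducible braids and Garside theory}, Algebr. Geom. Topol. 11 (2011), 2971--3010.

\bibitem{HK} S. Hirose and E. Kin, \emph{Braids, entropies and fibered 2-fold branched covers of 3-manifolds}, arXiv:2210.00661.

\bibitem{KU} T. Kobayashi and S. Umeda, \emph{A design for pseudo-Anosov braids using hypotrochoid curves}, Topology Appl. 157 (2010), 280--289.

\bibitem{Kowalski} E. Kowalski, \emph{The large sieve and its applications}, Cambridge University Press, 2008.

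\bibitem{Rivin} I. Rivin, \emph{Walks on groups, counting reducible matrices, polynomials, and surface and free group automorphisms}, Duke Math. J. 142 (2008), 353--379.

\end{thebibliography}

\end{document}
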